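# Stable conformons and energy transport in the elastodynamics of a twisted biopolymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformon, a localized packet of conformational strain, has been identified with a soliton of elastic polymer models under a postulated first-order law of motion. We prove that a packet with this soliton profile is nonlinearly stable in three dimensions under the Newtonian (Kirchhoff) dynamics of the wormlike rod chain, for arbitrary bend and twist moduli. The stability criterion is explicit. It holds at every subsonic speed if the tangent deviates from the axis by less than a right angle. This angle is optimal, since slow conformons with a larger deflection are unstable. We also find the exact energy barrier against looping, and prove that the perturbed motions exist for all time.

---

A packet of strain can carry energy along a biopolymer only if it survives small disturbances. Balakrishnan and Dandoloff [1] gave the hypothesized "conformon" a precise shape in the wormlike chain (WLC) and wormlike rod chain (WLRC) models. They selected an energy-conserving law of motion of Landau–Lifshitz type and obtained the nonlinear Schrödinger soliton. That law contains no mass density and is not derived from the balance of momentum. Later they turned to traveling waves of Kirchhoff's equations, which do express this balance, but did not examine stability [2].

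Solitary waves of Kirchhoff's equations were found by Coleman *et al.* [3]. The stability theory concerns the planar loop, which is stable to planar perturbations [4,5] and linearly unstable to out-of-plane ones in a range of speeds [6]. For twisted rods there are spectral results for amplitude equations near the buckling threshold [7]. There is also a static theory of the localized buckle, whose load–shortening curve has a fold that predicts a jump into a loop [8,9]. Under a terminal load, such buckles were found numerically to be unstable [10]. We know of no solitary wave of Kirchhoff's equations that has been proved stable under three-dimensional perturbations.

In this Letter we prove such stability for an explicit family of twisted waves. An infinite inextensible chain conserves the length stored in its bends, but can exchange writhe for twist. We use an exact identity to show when this exchange costs energy. A second argument shows that, for slow waves, the static fold of Refs. [8,9] is a true dynamical threshold.

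*The model*: Let $s\in\mathbb R$ be the arclength, $u$ the time, $\mathbf t$ the unit tangent, $\mathbf v$ the velocity and $\mathbf n$ the internal force. The WLRC has bend modulus $A$ and twist modulus $C$. Its mass, bending inertia and spin inertia per unit length are $\rho$, $I$ and $J$. These five constants are arbitrary positive numbers.

Far away, the chain is straight along the unit vector $\mathbf e$ and carries a torque $M>0$. (The case $M<0$ is its mirror image.) Let $g$ be the twist rate in excess of its value at infinity, and $w$ the spin about $\mathbf t$. Kirchhoff's equations are
$$
\begin{gathered}
\mathbf t_u=\mathbf v_s,\qquad \rho\mathbf v_u=\mathbf n_s,\qquad g_u=w_s+\Delta,\\
(I\,\mathbf t\times\mathbf t_u+Jw\,\mathbf t)_u=(A\,\mathbf t\times\mathbf t_s+(M+Cg)\mathbf t)_s+\mathbf t\times\mathbf n,
\end{gathered}\tag{1}
$$
where $\Delta=\mathbf t\cdot(\mathbf t_s\times\mathbf t_u)$. With $\Pi$ the projection normal to $\mathbf t$, the last equation splits into
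$$
\begin{gathered}
Jw_u=Cg_s,\qquad I\mathbf t_{uu}-A\mathbf t_{ss}=\mathbf b+\Pi\mathbf n,\\
\mathbf b=(A|\mathbf t_s|^2-I|\mathbf t_u|^2)\mathbf t-(M+Cg)\,\mathbf t\times\mathbf t_s+Jw\,\mathbf t\times\mathbf t_u .
\end{gathered}\tag{2}
$$
The two sound speeds are $c_b=\sqrt{A/I}$ and $c_t=\sqrt{C/J}$. A speed $c$ is *subsonic* if $|c|$ is below both.

Fix $0<\gamma<\sqrt{\rho/I}$. Let $H^j_\gamma$ consist of the functions whose derivatives up to order $j$ lie in $L^2$ after multiplication by $e^{\gamma|s|}$. A *motion* is a solution of (1), continuous in $u$, with
$$
\mathbf t-\mathbf e,\ \mathbf v\in H^2_\gamma,\qquad g,w\in H^1_\gamma,\qquad \mathbf n\in\mathcal X=\{\mathbf n:\ \mathbf n\times\mathbf e\in H^2_\gamma,\ \mathbf n_s\in H^1_\gamma\}.
$$
The tension at infinity is determined by the motion. Below, $\|\cdot\|$ is the $L^2$ norm, and $\lesssim$ means inequality up to a constant factor.

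Let $\theta,\phi$ be the polar angles of $\mathbf t$ about $\mathbf e$. Where $\mathbf t\neq-\mathbf e$ we use the smooth coordinate $z=xe^{i\phi}$, with $x=\sin(\theta/2)$. Define
$$
E=\tfrac12\|\mathbf t_s\|^2,\qquad N=\int(1-\mathbf t\cdot\mathbf e)\,ds=2\|z\|^2,\qquad P=2\int x^2\phi_s\,ds=2\,\mathrm{Im}\!\int\bar zz_s\,ds .
$$
Here $N$ is the stored length, and $P/2\pi$ is Fuller's expression for the writhe. We have $N_u=-\int\mathbf e\cdot\mathbf v_s\,ds=0$ and $P_u=-\int\Delta\,ds$. Multiplying the wave equation in (2) by $\mathbf t_u$ and by $\mathbf t_s$, and integrating by parts, shows that
$$
\begin{aligned}
H&=\tfrac12\int\big(\rho|\mathbf v|^2+I|\mathbf t_u|^2+Jw^2+Cg^2\big)ds+AE-MP,\\
Q&=\int\big(\rho\,\mathbf v\cdot(\mathbf t-\mathbf e)+I\,\mathbf t_u\cdot\mathbf t_s+Jwg\big)ds
\end{aligned}
$$
are conserved. For $H$ this holds as long as $\mathbf t$ avoids $-\mathbf e$.

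*The conformon*: Fix a subsonic $c$ and a maximal deflection $\theta_0=2\alpha\in(0,\pi)$. Put
$$
A_c=A-Ic^2,\qquad m=\frac M{A_c},\qquad k=\frac m2\tan\alpha,\qquad f=\frac{m^2}{4\cos^2\alpha}.
$$
Let $\mathbf T(s)$ be the tangent field whose coordinate is
$$
Z=\sin\alpha\ \mathrm{sech}(ks)\,\exp i\big[\tfrac12ms+\arctan(\tan\alpha\tanh ks)\big].\tag{3}
$$
It satisfies $\phi_s=m/(1+\cos\theta)$ and $|\mathbf T_s|^2=2f(1-\cos\theta)$. These are the two first integrals of
$$
\mathbf T\times\mathbf T_{ss}+m\mathbf T_s+f\,\mathbf T\times\mathbf e=0,\tag{4}
$$
which is the Euler–Lagrange equation of $E-mP+fN$. The curvature is $2k\,\mathrm{sech}\,ks$ and the torsion is $m/2$. This is Hasimoto's soliton [11], the conformon shape that Ref. [1] found for the WLC.

By (4),
$$
\mathbf t=\mathbf T(s-cu),\qquad \mathbf v=-c(\mathbf t-\mathbf e),\qquad g=w=0,\qquad \mathbf n=\rho c^2\mathbf t+A_cf\,\mathbf e
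$$
solves (1). This is the wave of Ref. [3], and we call it the conformon. We take $\gamma<k$, so that it is a motion. Its kinetic and bending energy densities are proportional to $\mathrm{sech}^2k(s-cu)$. Integration gives
$$
N_0=\frac4m\sin\theta_0,\qquad P_0=4\alpha,\qquad E_0=fN_0=\frac{16\sin^2\alpha}{N_0}.\tag{5}
$$

For a general motion put $\mathbf p=\mathbf v+c(\mathbf t-\mathbf e)$, which vanishes on the conformon. Write $\langle\mathbf p,\mathbf q\rangle=\int(\rho\,\mathbf p\cdot\mathbf q+I\,\mathbf p_s\cdot\mathbf q_s)\,ds$. Completing squares gives two conserved quantities in the form
$$
K\equiv H+cQ+\rho c^2N=\mathcal T+A_c(E-mP),\tag{6}
$$
$$
Q=\langle\mathbf p,\mathbf t-\mathbf e\rangle+J\!\int wg\,ds-2c(\rho N+IE).\tag{7}
$$
Here
$$
\mathcal T=\tfrac12\langle\mathbf p,\mathbf p\rangle+\tfrac12\int(Jw^2+2cJwg+Cg^2)\,ds
$$
is positive definite, because $|c|<c_t$. Let $K_0$ be the value of $K$ on the conformon. The distance from the conformon in the energy norm is $d(u)$, where
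$$
d^2=\inf_{\sigma,\psi}\|\mathsf R_{-\psi}\mathbf t(\cdot+\sigma)-\mathbf T\|_{H^1}^2+\|\mathbf p\|_{H^1}^2+\|g\|^2+\|w\|^2
$$
and $\mathsf R_\psi$ is the rotation by $\psi$ about $\mathbf e$. Our results are the following.

**(I) Stability.** Suppose that $c$ is subsonic and
$$
\Gamma\equiv A_c\cos\theta_0+\frac{c^2I^2m^2}{\rho+If}>0.\tag{8}
$$
This holds in particular whenever $\theta_0<\pi/2$. Then for each $\varepsilon>0$ there is $\delta>0$ such that every motion with $d(0)<\delta$ has $d(u)<\varepsilon$ for all $u$. The packet has a position $\sigma(u)$ with $|\dot\sigma-c|<\varepsilon$ at all times.

**(II) Barrier.** Let $\theta_0<\pi/2$, and consider any motion with $N=N_0$ and
$$
K-K_0<4M\big(\cot\theta_0+\theta_0-\tfrac\pi2\big).\tag{9}
$$
If $\max_s\theta<\pi-\theta_0$ initially, then this holds for all time. The right side of (9) is the exact height of the barrier.

**(III) Instability.** For each $\theta_0\in(\pi/2,\pi)$ there is $c_0>0$ such that the conformon is unstable when $|c|<c_0$. That is, for some $\varepsilon>0$, there are motions with arbitrarily small $d(0)$ that reach $d=\varepsilon$.

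**(IV) Existence.** Any data in the spaces above, with $|\mathbf t|=1$, $\mathbf t\cdot\mathbf v_s=0$ and $\mathbf t\not\equiv\mathbf e$, generate a unique motion for all $u\in\mathbb R$.

The proof of (IV) is independent of the others and comes last.

*An energy identity*: Let $z\in H^1$ have $\max|z|=\sin\beta$, with $0<\beta<\pi/2$. Translate the maximum to $s=0$. The density of $E$ is $2x_s^2/(1-x^2)+2x^2(1-x^2)\phi_s^2$. For any $\mu>0$ put
$$
h=\frac{\mu\sqrt{\sin^2\beta-x^2}}{2\cos\beta},\qquad \Theta=x^2(1-x^2)\Big(\phi_s-\frac{\mu}{2(1-x^2)}\Big)^2 .
$$
Then
$$
E-\mu P+\frac{\mu^2N}{4\cos^2\beta}=2\int\Big[\frac{x_s^2+x^2h^2}{1-x^2}+\Theta\Big]ds .\tag{10}
$$
We complete the remaining square in the manner of Bogomol'nyi [12]. The cross term integrates to $8\int_0^{\sin\beta}xh\,dx/(1-x^2)=4\mu(\tan\beta-\beta)$. Hence
$$
\begin{gathered}
E-\mu P+\frac{\mu^2N}{4\cos^2\beta}=4\mu(\tan\beta-\beta)+R,\\
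R=2\int\Big[\frac{(x_s+\mathrm{sgn}(s)\,xh)^2}{1-x^2}+\Theta\Big]ds\ \ge 0 .
\end{gathered}\tag{11}
$$
If $0<P<2\pi$, choose $\mu=2\cos^2\beta\,(P+4\tan\beta-4\beta)/N$. This gives
$$
E\ \ge\ \frac{16}N\Big[\sin\beta+\Big(\frac P4-\beta\Big)\cos\beta\Big]^2\ \ge\ \frac{16}N\sin^2\frac P4 .\tag{12}
$$
The last step uses the concavity of the sine, and is strict unless $\beta=P/4$. The lower bound is the known dispersion law of the Heisenberg soliton [13].

We also need a compactness statement.

**(C)** If $\max|z_j|$ stays away from $1$ and $(N,P,E)(z_j)\to(N_0,P_0,E_0)$, then a subsequence converges to $Z$ in $H^1$, up to translations and rotations.

To prove it, note that (5) and (12) force $\beta_j\to\alpha$, so the chosen $\mu_j$ tend to $m$. Place the maximum at $s=0$, with $z_j(0)>0$. A subsequence converges weakly in $H^1$, and locally uniformly, to some $z$ with $z(0)=\max|z|=\sin\alpha$.

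The density in (10) is nonnegative, convex in $z_s$ and continuous in $z$. It is therefore lower semicontinuous under this convergence, and (11) gives $R(z)=0$ for $\mu=m$.

Thus $x_s=-\mathrm{sgn}(s)\,xh$. It follows that $x=\sin\alpha$ on an interval $S\ni0$, and that $x=\sin\alpha\,\mathrm{sech}(k\,\mathrm{dist}(s,S))$ elsewhere. So $N(z)=N_0+2|S|\sin^2\alpha$. Since $N(z)\le N_0$ by Fatou's lemma, $S=\{0\}$. Then $\Theta=0$ gives $z=Z$.

Finally, convergence of $N$ and $E$ is convergence of the norms of $\mathbf t-\mathbf e$ and $\mathbf t_s$. The weak convergence is therefore strong, which proves (C).

*Stability*: We combine conservation laws with compactness, as in Ref. [14]. Suppose (I) fails for some $\varepsilon$, which we may take as small as we wish. Then there are motions with $d(0)\to0$, and first times $u_j$ at which $d=\varepsilon$. At these times $K$, $Q$ and $N$ tend to their conformon values.

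Pass to a subsequence along which the numbers $E$, $P$, $\mathcal T$, $\langle\mathbf p,\mathbf t-\mathbf e\rangle$ and $\int wg\,ds$ converge. Denote the limits by the same symbols, and put
$$
\xi=P-P_0=O(\varepsilon),\qquad \zeta=E-\frac{16}{N_0}\sin^2\frac P4 .
$$
By (12), $\zeta\ge0$. Taylor's formula and (5) give
$$
E-E_0=\zeta+m\xi+\frac{\cos\theta_0}{N_0}\xi^2+O(|\xi|^3).
$$
Conservation of $K$ now reads
$$
\mathcal T+A_c\zeta+\frac{A_c\cos\theta_0}{N_0}\,\xi^2=O(|\xi|^3).\tag{13}
$$
In particular $\mathcal T$ and $\zeta$ are $O(\xi^2)$, and so is $\int wg\,ds$. Conservation of $Q$ then gives
$$
\langle\mathbf p,\mathbf t-\mathbf e\rangle=2cIm\,\xi+O(\xi^2).
$$
Since $\langle\mathbf t-\mathbf e,\mathbf t-\mathbf e\rangle=2(\rho N+IE)$, the Cauchy–Schwarz inequality yields
$$
\mathcal T\ge\frac{\langle\mathbf p,\mathbf t-\mathbf e\rangle^2}{4(\rho N_0+IE)}=\frac{c^2I^2m^2}{N_0(\rho+If)}\,\xi^2+O(|\xi|^3).
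$$
Inserting this in (13) gives $\Gamma\xi^2\lesssim|\xi|^3$. For small $\varepsilon$ this forces $\xi=0$, and hence $\mathcal T=\zeta=0$. By (C), $d(u_j)\to0$ along a subsequence, which is a contradiction.

It remains to locate the packet. While $d$ is small, the implicit function theorem gives $C^1$ functions $\sigma(u),\psi(u)$ with the following property. For $\tilde z=e^{-i\psi}z(\cdot+\sigma)$, the difference $\tilde z-Z$ is $O(d)$ in $H^1$ and is orthogonal to $Z_s$ and $iZ$ in real $L^2$.

Let $D=\partial_u+c\,\partial_s$, so that $D\mathbf t=\mathbf p_s$. Then
$$
\tilde z_u=(\dot\sigma-c)\tilde z_s-i\dot\psi\,\tilde z+e^{-i\psi}(Dz)(\cdot+\sigma)
$$
is also orthogonal to $Z_s$ and $iZ$. These two functions are linearly independent, so
$$
|\dot\sigma-c|+|\dot\psi|+\|\tilde z_u\|\lesssim\|\mathbf p_s\|.\tag{14}
$$
This completes the proof of (I).

*The barrier*: Let $U=E-mP$, with value $U_0$ on the conformon. For $N=N_0$, Eq. (11) with $\mu=m$ gives
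$$
U\ge\Phi(\beta)\equiv4m(\tan\beta-\beta)-\frac{m^2N_0}{4\cos^2\beta},\qquad \Phi(\alpha)=U_0=m(2\tan\alpha-4\alpha).\tag{15}
$$
For $\alpha<\pi/4$ one finds
$$
\Phi(\tfrac\pi2-\alpha)-\Phi(\alpha)=4m(\cot\theta_0+\theta_0-\tfrac\pi2).
$$
Now $K\ge A_c\Phi(\beta)$ and $A_cm=M$. Under (9), the continuous function $2\beta(u)=\max_s\theta$ can therefore never reach $\pi-\theta_0$.

To see that the height is exact, let $Z_\beta$ be the profile (3) with $(\alpha,m)$ replaced by $(\beta,\,4\sin2\beta/N_0)$. By (5), it has $N=N_0$ and
$$
U(Z_\beta)=\frac{16\sin^2\beta}{N_0}-4m\beta .\tag{16}
$$
This increases from $U_0$ at $\beta=\alpha$ to exactly $\Phi(\pi/2-\alpha)$ at $\beta=\pi/2-\alpha$. These states, with $\mathcal T=0$, form a path from the conformon to the deflection $\pi-\theta_0$ that climbs no higher than the right side of (9). This proves (II).

*Instability*: Let $\alpha>\pi/4$. We adapt the monotone functional of Grillakis, Shatah and Strauss [15] to an inextensible chain. All implied constants are uniform for $|c|\le\frac12\min(c_b,c_t)$.

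We first construct a displacement that preserves arclength and decays at both ends. Let $y_*=\partial_\beta Z_\beta|_{\beta=\alpha}$. This function and its derivatives are $O(e^{-3k|s|/4})$. Integrating (4) gives $\int\mathbf T\times\mathbf e\,ds=0$. Hence $\int(\mathbf t-\mathbf e)\,ds=-N_0\mathbf e$ for every $Z_\beta$.

Write $\mathbf t'(z)$ for the differential of the map $z\mapsto\mathbf t$. The last identity implies $\int\mathbf t'(Z)y_*\,ds=0$. Because $\mathbf T$ is not constant, there are $y_1,y_2,y_3\in C_c^\infty$ for which the vectors $\int\mathbf t'(Z)y_j\,ds$ form a basis. For $z$ near $Z$ in $H^1$, define
$$
y=y_*+\sum_ja_j(z)y_j,\qquad \boldsymbol\eta=\mathbf t'(z)y,\qquad \mathbf Y=\int_{-\infty}^s\boldsymbol\eta\,ds',
$$
with the $a_j$ fixed by $\int\boldsymbol\eta\,ds=0$. The $a_j$ are smooth in $z$ and vanish at $Z$. Both $\boldsymbol\eta$ and $\mathbf Y$ decay exponentially, and $\mathbf Y$ is bounded in $H^2$.

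The $\mathbf e$-component of the constraint is $\mathrm{Re}\int\bar zy\,ds=0$. Therefore
$$
z^\lambda=(z+\lambda y)\big(1+\lambda^2\|y\|^2/\|z\|^2\big)^{-1/2}
$$
has the same $N$ as $z$. Since $Z$ is critical for $U+fN$, the second derivative of $U$ along a curve through $Z$ with constant $N$ depends only on its tangent. By (16), $\partial_\lambda^2U(Z^\lambda)|_{\lambda=0}=32\cos\theta_0/N_0<0$.

Moreover, $|Z|$ has its only maximum at $s=0$, where $\mathrm{Re}\,\bar Zy_*>0$. By continuity there are $\lambda_0,a_0>0$ such that, for all $z$ near $Z$,
$$
\partial_\lambda^2U(z^\lambda)\le-a_0\quad(|\lambda|\le\lambda_0),\qquad \max|z^{-\lambda_0}|<\sin\alpha<\max|z^{\lambda_0}| .
$$
Some intermediate $\lambda$ has $\max|z^\lambda|=\sin\alpha$. If $N(z)=N_0$, then (15) gives $U(z^\lambda)\ge U_0$ there. With $U'=\partial_\lambda U(z^\lambda)|_{\lambda=0}$ we get $U_0\le U+\lambda U'-a_0\lambda^2/2$. Hence
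$$
U'^2\ge2a_0(U_0-U).\tag{17}
$$

Now start from $Z_\beta$ with $\mathbf p=0$ and $g=w=0$, where $\beta\ne\alpha$ is arbitrarily close to $\alpha$. By (16), $K=K_0-\nu$ with $\nu>0$. Suppose that $d<\varepsilon$ for all $u\ge0$. Then $A_c(U_0-U)=\mathcal T+\nu$, and (17) gives
$$
|U'|\gtrsim(\mathcal T+\nu)^{1/2}.\tag{18}
$$

Construct $\boldsymbol\eta$ and $\mathbf Y$ from $\tilde z(u)$, and shift and rotate them back by $\sigma$ and $\psi$. Equation (14) and the exponential decay of $y$ give $\|D\mathbf Y\|_{H^1}\lesssim\mathcal T^{1/2}$.

Derivatives of test functions are dense in $L^2$. We may therefore choose $\chi_0\in C_c^\infty$ with $\|\chi_0'+(\mathbf T\times\mathbf T_s)\cdot\mathbf t'(Z)y_*\|\le\varepsilon$. Put $\chi=\chi_0(s-\sigma)$. The quantity
$$
\mathcal A=\langle\mathbf p,\mathbf Y\rangle+J\!\int w\chi\,ds
$$
is bounded in time. To differentiate it, use (2) and the three identities
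$$
D\mathbf p=\mathbf v_u+2c\mathbf p_s-c^2\mathbf t_s,\qquad \int\mathbf t_s\cdot\mathbf Y\,ds=0,\qquad U'=\int(m\,\mathbf t\times\mathbf t_s-\mathbf t_{ss})\cdot\boldsymbol\eta\,ds .
$$
The force $\mathbf n$ cancels, leaving
$$
\begin{aligned}
\dot{\mathcal A}={}&-A_cU'-C\!\int g\,[(\mathbf t\times\mathbf t_s)\cdot\boldsymbol\eta+\chi_s]\,ds-2c\langle\mathbf p,\boldsymbol\eta\rangle\\
&+\langle\mathbf p,D\mathbf Y\rangle+J\!\int w\,[(\mathbf t\times\mathbf t_u)\cdot\boldsymbol\eta-\dot\sigma\chi_s]\,ds .
\end{aligned}
$$
The first bracket is $O(\varepsilon)$ in $L^2$. Also $\mathcal T^{1/2}\lesssim\varepsilon$ and $\|\mathbf t_u\|+|\dot\sigma|\lesssim\varepsilon+|c|$. So every term after $-A_cU'$ is $O((\varepsilon+|c|)\mathcal T^{1/2})$.

For small $\varepsilon$ and $|c|$, Eq. (18) now gives $|\dot{\mathcal A}|\gtrsim\nu^{1/2}$. As $\dot{\mathcal A}$ is continuous, it keeps one sign, and $\mathcal A$ is unbounded. This contradiction proves (III).

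*Existence of the motions*: We eliminate the force, as was done for finite rods without twist in Refs. [16,17]. Put $\ell^2=I/\rho$ and $\mathbf q=\mathbf n-(A/\ell^2)\mathbf t$. Since $\rho\mathbf t_{uu}=\mathbf n_{ss}$, Eq. (2) gives
$$
\mathcal L\mathbf q\equiv-\ell^2\mathbf q_{ss}+\Pi\mathbf q=-\mathbf b .\tag{19}
$$

We claim that $\mathcal L:\mathcal X\to H^0_\gamma$ is invertible. Let $[\mathbf q]^2=\ell^2\|\mathbf q_s\|^2+\|\Pi\mathbf q\|^2$. As $\mathbf t$ is not constant, the matrix $\int\Pi\,ds$ over some bounded interval is positive definite. Comparing $\mathbf q$ with $\mathbf q(0)$ on that interval gives
$$
|\mathbf q(s)|\lesssim(1+|s|)^{1/2}[\mathbf q].\tag{20}
$$
The Riesz theorem thus solves $\mathcal L\mathbf q=\mathbf F\in H^0_\gamma$ uniquely with $[\mathbf q]<\infty$.

Split $\mathbf q=\mathbf q_\perp+q_3\mathbf e$ relative to $\mathbf e$. Then $\Pi\mathbf q=\mathbf q_\perp+B\mathbf q$ with $|B|\lesssim|\mathbf t-\mathbf e|$. In particular $\mathbf q_\perp\in H^1$, and
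$$
\ell^2q_{3,ss}=(B\mathbf q-\mathbf F)_3,\qquad \mathbf q_\perp=\frac{e^{-|s|/\ell}}{2\ell}*(\mathbf F-B\mathbf q)_\perp .\tag{21}
$$
Since $q_{3,s}\in L^2$, the first formula shows that $q_{3,s}$ decays exponentially. So $\mathbf q$ is bounded and $B\mathbf q\in H^0_\gamma$. As $\gamma<1/\ell$, Eq. (21) now puts $\mathbf q$ in $\mathcal X$, which proves the claim.

Extend $\Pi$ to nonunit vectors as $1-\mathbf t\otimes\mathbf t/|\mathbf t|^2$. Near the data, $\mathcal L^{-1}$ depends smoothly on $\mathbf t$. Equations (2), with $\Pi\mathbf n=-\Pi\mathcal L^{-1}\mathbf b$ and $g_u=w_s+\Delta$, then form a semilinear wave system. Its nonlinearity is locally Lipschitz for
$$
(\mathbf t-\mathbf e,\mathbf t_u,g,w)\in H^2_\gamma\times(H^1_\gamma)^3 .
$$
Contraction gives a unique local solution.

The function $r=|\mathbf t|^2-1$ obeys $Ir_{uu}-Ar_{ss}=2(A|\mathbf t_s|^2-I|\mathbf t_u|^2)r$ with zero data, so it vanishes. Defining $\mathbf v$ by $\rho\mathbf v_u=\mathbf n_s$ recovers (1).

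Suppose the solution ends at a finite time $u_*$. Constants may now depend on $u_*$ and on the data. We obtain bounds in three steps.

(a) *Energy.* Let $e_0=\frac12(I|\mathbf t_u|^2+A|\mathbf t_s|^2+Jw^2+Cg^2)$ and $j=A\,\mathbf t_u\cdot\mathbf t_s+Cgw$. Then
$$
\partial_ue_0-\partial_sj=\mathbf t_u\cdot\Pi\mathbf q-M\Delta .\tag{22}
$$
The first term on the right integrates to $-\frac12\rho\,\partial_u\|\mathbf v\|^2$, and $|\Delta|\lesssim e_0$. By Gronwall's lemma, $\int e_0\,ds$ stays bounded.

Thus $\mathbf t-\mathbf e$ is bounded in $H^1$ and Lipschitz in time with values in $L^2$. It converges in $L^2\cap L^\infty$ as $u\to u_*$, and the limit has the same $N>0$. The constant in (20) is therefore uniform in time.

(b) *Force.* Put
$$
W=3+\int e^{2\gamma|s|}(e_0+|\mathbf t-\mathbf e|^2)\,ds,\qquad \Lambda=\log W .
$$
Splitting the integral at $|s|=\Lambda/\gamma$ shows that, for $0\le a\le2$,
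$$
\int(1+|s|)^a(e_0+|\mathbf t-\mathbf e|^2)\,ds\lesssim\Lambda^a ,
$$
and that the outer region contributes $O(1)$. From (19) and (20),
$$
[\mathbf q]^2\lesssim\int\big(e_0|\mathbf q|+|\mathbf t_s||\Pi\mathbf q|\big)ds\lesssim\Lambda^{1/2}[\mathbf q].
$$
Hence $[\mathbf q]\lesssim\Lambda^{1/2}$, and $|\mathbf q|\lesssim\Lambda$ in the inner region.

For any vector normal to $\mathbf t$, the scalar product with $\mathbf e$ equals that with $\mathbf e-\mathbf t$. So (19) gives
$$
|q_{3,ss}|\lesssim e_0+|\mathbf t-\mathbf e|^2+|\mathbf t-\mathbf e||\Pi\mathbf q| .
$$
The integral of $|s\,q_{3,ss}|$ over the outer region is then $O(\Lambda^{1/2})$, so $|q_3|\lesssim\Lambda$ everywhere. Also $\|\mathbf q_\perp\|_{H^1}\lesssim[\mathbf q]+\|B\mathbf q\|\lesssim\Lambda$. Thus $\sup|\mathbf q|\lesssim\Lambda$.

We have $|\mathbf b|\lesssim|\mathbf t_s|+e_0$ and $\int e^{\gamma|s|}e_0\,ds\lesssim W^{1/2}$. Young's inequality in (21) therefore gives $\|\mathbf q_\perp\|_{H^1_\gamma}\lesssim\Lambda W^{1/2}$. Together with the bounds on $\mathbf q$ and $\mathbf q_s$, this gives $\|\Pi\mathbf q\|_{H^1_\gamma}\lesssim\Lambda W^{1/2}$.

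Equation (22) now yields $\dot W\lesssim W\log W$. So $W$ and $\|\Pi\mathbf q\|_{H^1_\gamma}$ stay bounded.

(c) *Characteristics.* Let $\mathbf X_\pm=\mathbf t_u\pm c_b\mathbf t_s$ and $S_\pm=w\pm c_tg$. Then $|\Delta|\lesssim|\mathbf X_+||\mathbf X_-|$, and
$$
\begin{gathered}
(\partial_u\mp c_b\partial_s)\tfrac12I|\mathbf X_\pm|^2=-(M+Cg\pm c_bJw)\Delta+\mathbf X_\pm\cdot\Pi\mathbf q,\\
(\partial_u\mp c_t\partial_s)S_\pm=\pm c_t\Delta .
\end{gathered}\tag{23}
$$
Integrate (22) on one side of any line $s=s_0+Vu$. This bounds the time integral, along that line, of
$$
4(Ve_0+j)=\sum_\pm\big[I(V\pm c_b)|\mathbf X_\pm|^2+J(V\pm c_t)S_\pm^2\big].
$$
There are three cases.

- If $c_b>c_t$, take $V=\pm c_b$. The flux controls $\int(|\mathbf X_\pm|^2+S_+^2+S_-^2)\,du$. Equation (23) then bounds $\mathbf X_\mp$, and afterwards $S_\pm$.
- If $c_t>c_b$, take $V=\pm c_t$. The flux controls $\int|\Delta|\,du$, which bounds $S_\mp$. Gronwall's lemma in (23) then bounds $\mathbf X_\pm$.
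- If $c_b=c_t$, the quartic-free combination $I|\mathbf X_\pm|^2+JS_\pm^2$ has derivative $-2M\Delta+2\mathbf X_\pm\cdot\Pi\mathbf q$ along its characteristic. Gronwall's lemma again applies.

In every case $\mathbf t_s$, $\mathbf t_u$, $g$ and $w$ stay bounded. The $H^1_\gamma$ norms of $\mathbf b$ and $\Delta$ are then at most linear in the norm of the solution, so that norm stays bounded too. By Duhamel's formula the solution has a limit at $u_*$ and can be continued. The same argument applies backward in time, and (IV) is proved.

In summary, a twisted chain obeying Newton's laws carries conformons that keep their shape and speed for all time under small three-dimensional perturbations. No relation between $A$ and $C$ is required. For $\theta_0<\pi/2$ and small $\varepsilon$, the perturbed chain has $\mathbf t\cdot\mathbf e>0$ at all times. Its axis then never meets itself, so the neglect of self-contact is consistent. The barrier (9) depends only on the torque and the deflection.

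At rest, conformons are stable for $\theta_0<\pi/2$ and unstable for $\pi/2<\theta_0<\pi$. By (8), translation enlarges the stable range beyond $\pi/2$. We have not decided the borderline $\Gamma=0$, or the case $\Gamma<0$ at speeds that are not small. The model has no solvent friction or thermal noise, and their effect on the lifetime of a conformon in a real molecule is a separate question.
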